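\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tor}{\nrightarrow}
\newcommand{\cut}{\mathbin{;}}
\newcommand{\sq}[2]{[#1\vdash #2]}
\newcommand{\Net}{\mathrm{Net}}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Thm}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
\newtheorem{Rk}[Prop]{Remark}

\begin{document}
\title{Generalised polycategories and linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garner obtained symmetric polycategories from a pseudo-distributive law on the bicategory of profunctors. We ask which other notions of context admit such a law. For clubs without modalities, we prove that a law forces exchange and forbids weakening and contraction: there is no planar, braided, affine, relevant or cartesian version. For a club given by a signature of exponential modalities, we prove that it distributes over its dual precisely when unmodalised variables can be neither weakened nor contracted. This yields laws for the contexts of classical linear logic with $!$ and $?$, and for subexponential, elementary, soft and graded variants.
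\end{abstract}

\section{Introduction}

For sequents with one conclusion, the choice of structural rules is a parameter of a general theory. One picks a 2-monad describing the contexts, extends it to profunctors, and takes monads in the Kleisli bicategory. Planar, braided, symmetric and cartesian multicategories all arise in this way \cite{CS,FGHW}.

With many conclusions, one needs a pseudocomonad for the left-hand contexts, a pseudomonad for the right-hand ones, and a \emph{pseudo-distributive law} between them, which says what a cut is. Garner \cite{Ga} constructed such a law for symmetric lists, and recovered the polycategories of Szabo \cite{Sz}. This has been taken as the first case of a theory of \emph{generalised polycategories}. Shulman \cite[\S2]{Sh}, for instance, cites it as strong evidence for such a theory, which he expects to include linear logic with exponentials. Yet no further law on profunctors appears to have been constructed (see \cite{nLab}), nor has it been known when one exists.

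We settle the existence question for two classes of Kelly's \emph{clubs}. The first consists of the \emph{plain} clubs, which have essentially one empty context and one context of length one, and some way of joining two contexts. Their operations and structural rules are otherwise arbitrary. Theorem~\ref{thm:plain} says that if two plain clubs admit a law, then both are the club of symmetric lists. So among contexts without modalities, Garner's are the only possible ones.

The second class consists of lists of variables carrying modalities, with structural rules prescribed by a \emph{signature}. Theorem~\ref{thm:sig} says that such a club distributes over its dual exactly when weakening and contraction are confined to the modalised variables. Thus Girard's discipline for the structural rules \cite{Gi87} is the precise condition for a law to exist. The positive half contains Garner's law as the case of the trivial signature, and it applies to the linear-non-linear contexts of Hyland and Tasson \cite{HT}. The two theorems do not cover all clubs: invertible modalities, for example, fall under neither.

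The closest earlier work besides \cite{Ga} is Koslowski's treatment of planar polycategories by spans \cite{Ko}, to which we return in Remark~\ref{rk:planar}. Our argument against weakening is a form of Lafont's \cite[Appendix B]{GLT}. Our argument against contraction tracks supports through naturality, in the manner of the no-go theorems for monads on sets \cite{KS,ZM}. Signatures are modelled on those for subexponentials \cite{DJS} and superexponentials \cite{BL}, and our trees on the boxes of proof nets \cite{Gi87}. Proving coherence by passing to distinct variables goes back to Kelly and Mac Lane \cite{KM}.

Section~\ref{sec:clubs} sets up the problem. Section~\ref{sec:nec} supposes that a law is given and deduces what the contexts must be; it uses none of the coherence axioms. Section~\ref{sec:suf} constructs the law for a signature. An Appendix lists what we need of the definition of a pseudo-distributive law.

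\section{Clubs and sequents}\label{sec:clubs}

\subsection{Clubs}

A profunctor $H\colon X\tor Y$ is a functor $X^\op\times Y\to\cat{Set}$. We write composition in the bicategory $\cat{Mod}$ of profunctors as $H\otimes K$, in diagrammatic order. The variance in \cite{Ga} is the opposite one, and $X\mapsto X^\op$ translates between the two.

Let $CX$ be the category of finite lists of objects of $X$, where a map $(x_i)_{i\in I}\to(y_j)_{j\in J}$ is a function $\phi\colon J\to I$ together with maps $x_{\phi j}\to y_j$. Concatenation makes $C$ a 2-monad on $\cat{Cat}$.

\begin{Defn}[after Kelly \cite{Ke}]
A \textbf{club} is a 2-monad $(T,\eta,\mu)$ on $\cat{Cat}$ with a map of 2-monads $T\to C$ whose naturality squares are pullbacks.
\end{Defn}

We call the objects of $\K=T1$ \emph{operations}. Each operation $t$ has an arity $|t|$, and each map $f\colon s\to t$ has an \emph{arity function} $|f|\colon|t|\to|s|$. The objects of $TX$ are \emph{contexts} $t(x_1,\dots,x_n)$, and $\mu$ is substitution. We write $\one$ for the unit operation, and $x$ for $\one(x)$. The maps of $\K$ are the structural rules: each gives a natural transformation between operations on $TX$, stable under substitution. Weakening corresponds to non-surjective arity functions, and contraction to non-injective ones.

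\begin{Defn}
A club is \textbf{unital} if its operations of arity $0$ span a category equivalent to $1$, with an object $e$ say, and there is a binary operation, written as a comma, with $(x,e)\cong x\cong(e,x)$. It is \textbf{plain} if its operations of arity $0$, and likewise those of arity $1$, span a category equivalent to $1$, and some operation has arity at least $2$.
\end{Defn}

Plain clubs are unital, as one sees by substituting $e$. The clubs for monoidal, braided, symmetric, affine, relevant and cartesian monoidal categories are plain. So are those with a non-associative comma, or with several commas sharing a unit.

A club acts on profunctors by
\begin{equation}\label{eq:lift}
TH\bigl(s(\vec x),t(\vec y)\bigr)=\sum_{f\colon s\to t}\prod_{j}H(x_{|f|j},y_j)
\cong\int^{\vec z}TX\bigl(s(\vec x),t(\vec z)\bigr)\times\prod_jH(z_j,y_j).
\end{equation}
By the second expression and the Yoneda lemma, this preserves composition, and
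\[
\epsilon(\Gamma,x)=TX(\Gamma,\eta x),\qquad \Delta(\Gamma,\Xi)=TX(\Gamma,\mu\Xi)
\]
are pseudonatural. The monad laws make $(T,\epsilon,\Delta)$ a pseudocomonad on $\cat{Mod}$. Given a second club $T'$, with $\K'=T'1$, we put $SX=(T'X^\op)^\op$. Dually, this is a pseudomonad on $\cat{Mod}$, with $\hat\eta(x,\Lambda)=SX(\eta x,\Lambda)$ and $\hat\mu(\Xi,\Lambda)=SX(\mu\Xi,\Lambda)$.

\begin{Defn}
A \textbf{law} for $(T,T')$ is a pseudo-distributive law $\delta\colon TS\Rightarrow ST$ of this pseudocomonad over this pseudomonad.
\end{Defn}

Taking opposite categories exchanges the roles of $T$ and $T'$. This is the duality to which we appeal throughout.

\subsection{Sequents}

Given a law, the two-sided Kleisli composite of $F\colon TX\tor SY$ and $G\colon TY\tor SZ$ is
\[
F\cut G=\Delta\otimes TF\otimes\delta\otimes SG\otimes\hat\mu .
\]
This is the composition of the bicategory $Kl(\delta)$ of \cite{Ga}. We shall need only that it is functorial and associative up to natural isomorphism, for which the data of a law suffice.

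Suppose that $T$ and $T'$ are unital. Fix an infinite set $V$ of variables, and let $\E$ be the category of profunctors $TV\tor SV$. Write
\[
\sq\Gamma\Lambda=TV(-,\Gamma)\times SV(\Lambda,-),
\]
leaving a blank for $e$. Write $+$ and $0$ for coproducts, and put $1_X=\sum_{x\in X}\sq xx$ for $X\subseteq V$. Some composites do not depend on the law.

\begin{Prop}\label{prop:subst}
Let $L$ be a sum of objects $\sq\Gamma x$. Then $L\cut(-)$ preserves colimits, and
\[
L\cut\sq{t(x_1,\dots,x_n)}\Lambda\cong\sum\sq{t(\Gamma_1,\dots,\Gamma_n)}\Lambda,
\]
summed over all choices of a summand $\sq{\Gamma_j}{x_j}$ of $L$ for each $j$. This is natural in the sequent and in inclusions of summands of $L$. The dual holds for $(-)\cut R$, when $R$ is a sum of objects $\sq x\Lambda$.
\end{Prop}
\begin{proof}
We have $L=L_0\otimes\hat\eta$ for a sum of representables $L_0\colon TV\tor V$. The cell $\overline\eta$, the pseudonaturality of $\hat\eta$ and a unit law for $S$ give $L\cut G\cong\Delta\otimes TL_0\otimes G$. Now apply \eqref{eq:lift}.
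\end{proof}

We use this rule freely. It applies in particular to $L=0$ and $R=0$.

\section{Deriving the structural rules from a law}\label{sec:nec}

Throughout this section, $T$ and $T'$ are unital clubs and $\delta$ is a law for them.

\subsection{Weakening}

\begin{Prop}\label{prop:weak}
Neither $\K$ nor $\K'$ has a map $\one\to e$.
\end{Prop}
\begin{proof}
By duality, suppose that $\K$ has one. It induces a map $1_{\{y,z\}}\to h$, where $h=\sq{}y+\sq{}z$. Let $g=\sq{}\Lambda$, with $\Lambda\in S\{y,z\}$ of positive arity. Then $g\cut0=0$, and we obtain a map
\[
\omega_g\colon g\cong g\cut1_{\{y,z\}}\to g\cut h\cong g\cut0\cut h\cong0\cut h\cong h,
\]
natural in such $g$. Taking $\Lambda=(y,z)$, we see that $SV$ has a map $y\to(y,z)$ or $z\to(y,z)$. Substituting $e$ for its source variable gives a map from $e$ to a variable. Hence \emph{both} maps $y\cong(y,e)\to(y,z)$ and $z\cong(e,z)\to(y,z)$ exist.

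By naturality, $\omega_{\sq{}{y,z}}$ therefore factors through both $\omega_{\sq{}y}$ and $\omega_{\sq{}z}$. These land in different summands of $h$, because $SV$ has no maps between $y$ and $z$. As $\sq{}{y,z}$ is non-empty, this is absurd.
\end{proof}

\subsection{Contraction}

Say that a club has \emph{no weakening below $\one$} if, whenever there is a map $\one\to u$, every map out of $u$ has a surjective arity function.

\begin{Prop}\label{prop:contr}
The following cannot all hold:
\begin{enumerate}
\item[(i)] $T$ and $T'$ have no weakening below $\one$;
\item[(ii)] $\K$ has a map $\kappa\colon\one\to s$ with $|s|\geqslant2$;
\item[(iii)] $\K'$ has a map $\lambda\colon\one\to r$ and an automorphism $\pi$ of $r$ with $\pi\lambda=\lambda$ and $|\pi|\neq\mathrm{id}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose that they do, and put $n=|s|$ and $N=|r|$. We work at the terminal category. A profunctor $1\tor1$ is a set $H$ of labels, and we have isomorphisms $\theta\colon TSH\otimes\delta\to\delta\otimes STH$, natural in $H$.

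For $\Theta=u(t_1,\dots,t_q)$, an element of $STH(\Theta,\eta s)$ consists of a map $\one\to u$ in $\K'$ and, for each $k\leqslant q$, a map $t_k\to s$ and a tuple in $H^n$. Call the set of these tuples its \emph{support}. By (i), acting on $\Theta$ reindexes the tuples along a surjection, and so preserves the support. Hence each element of $(\delta\otimes STH)(\Sigma,\eta s)$ has a support, and so, through $\theta$, does each element of $(TSH\otimes\delta)(\Sigma,\eta s)$. Supports are unchanged by acting on $\Sigma$, and a function $H\to H'$ takes a support to its image.

The cell $\overline\eta$ gives $\delta(T\eta\,\Gamma,\Theta)\cong ST1(\eta\Gamma,\Theta)$. Let $d$ and $d_0$ correspond to the identities of $\eta s$ and $\eta\one$. Take $H=N\times n$, and let $\ell_j\in SH(r,\one)$ be $\lambda$ with the label $(i,j)$ in place $i$. Put
\[
\zeta=s(\ell_1,\dots,\ell_n)\otimes d\ \in\ (TSH\otimes\delta)\bigl(s(r,\dots,r),\eta s\bigr).
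\]
Its support $A$ has four properties.

(a) \emph{The $j$th entry of each tuple in $A$ lies in $N\times\{j\}$.} Project $H$ to $n$. Then $\zeta$ becomes the result of acting by $s(\lambda,\dots,\lambda)$ on $T\eta(g)\otimes d$, where $g$ is the identity of $s$ with labels $1,\dots,n$. Since $\overline\eta$ is a modification, $\theta$ sends $T\eta(g)\otimes d$ to $d\otimes\eta(g)$, whose support is $\{(1,\dots,n)\}$.

(b) \emph{The entries of each tuple in $A$ have the same first coordinate.} Project $H$ to $N$, so that all the $\ell_j$ become one element $\ell$, and act by $\kappa\colon\eta r\to s(r,\dots,r)$. By naturality of $\kappa$ and of $\overline\eta$, the result is
\[
\eta(\ell)\otimes\bigl(T\eta(\kappa)\cdot d\bigr)=\bigl(\eta(\ell)\otimes d_0\bigr)\cdot\eta(\kappa).
\]
Acting by $\eta(\kappa)$ produces only constant tuples.

(c) \emph{$A$ is invariant under the permutation of $H$ which acts by $|\pi|$ on $N\times\{1\}$ and fixes the rest.} Indeed, since $\pi\lambda=\lambda$, this relabelling of $\zeta$ can be achieved by acting with an automorphism of $s(r,\dots,r)$.

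(d) \emph{Every $h\in H$ occurs in some tuple in $A$.} Otherwise $\theta\zeta$, and so also $\zeta$, would come from $H\setminus\{h\}$. But by (i) for $T$, the set of labels occurring in an element of $TSH(s(r,\dots,r),\Sigma)$ is unchanged by acting on $\Sigma$. It is therefore the same for all representatives of $\zeta$, and it equals $H$.

Choose $i$ with $i'=|\pi|(i)\neq i$. By (a), (b) and (d), the set $A$ contains $((i,1),(i,2),\dots,(i,n))$. By (c) it contains $((i',1),(i,2),\dots,(i,n))$, contrary to (b).
\end{proof}

\subsection{Connectedness}\label{ssec:conn}

In this subsection we assume that \emph{all arity functions of $\K$ and $\K'$ are surjective}. We shall show that a cut cannot combine sequents which have nothing to do with one another.

Maps of contexts now preserve the set of variables that occur. For $X,Y\subseteq V$, let $\E(X,Y)$ consist of the objects of $\E$ which vanish outside $TX\times SY$. An object $F$ lies in $\E(X,Y)$ just when $F\cong1_X\cut F\cut1_Y$. So a composite of objects of $\E(X,V)$ and $\E(V,Z)$ lies in $\E(X,Z)$. Note that $1_\emptyset=0$, and that $\E(\emptyset,\emptyset)\simeq\cat{Set}$ has the terminal object $\sq{}{}$.

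A \emph{marking} of $F\in\E$ assigns to each element a subset of $\{\alpha,\beta\}$, invariant under the actions. We call $F$ \emph{mixed} if some element has both marks. A subscript, as in $\sq y{}_\alpha$, gives all elements that mark. An object for which no marks are specified has none.

An element of $F\cut G$ is represented using finitely many elements of $F$ and of $G$, and we give it the union of their marks. This is well defined because arity functions are surjective. If $F_A$ is the summand of elements whose marks lie in $A$, then $TF_A$ and $SG_A$ are summands of $TF$ and $SG$, whence
\begin{equation}\label{eq:marks}
(F\cut G)_A\cong F_A\cut G_A .
\end{equation}
By \eqref{eq:marks} and naturality, marks are preserved by the associativity isomorphisms, by the isomorphisms of Proposition~\ref{prop:subst}, and by the canonical maps
\begin{equation}\label{eq:can}
\textstyle\sum_i(F_i\cut G_i)\to(\sum_iF_i)\cut(\sum_iG_i).
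\end{equation}

We use two principles. First, an object receiving a mark-preserving map from a mixed object is mixed. Second, let $L=\sum_{x\in X}\sq{\Gamma_x}x$ be unmarked and $F\in\E(X,V)$. Then $L\cut F$ is the left Kan extension of $F$ along the substitution $x\mapsto\Gamma_x$, so it is mixed if and only if $F$ is. This and its dual apply in particular to
\[
U_X=\textstyle\sum_{x\in X}\sq{}x,\qquad U'_X=\sum_{x\in X}\sq x{}.
\]

\begin{Prop}\label{prop:exists}
Let $y\neq z$ and $\Gamma\in T\{y\}$. Then $\sq{}{y,z}\cut\bigl(\sq\Gamma{}_{\alpha\beta}+\sq z{}\bigr)$ is mixed.
\end{Prop}
\begin{proof}
Take a new variable $a$, and put $h=\sq{a,\Gamma}{}$ and $R=1_{\{a,y\}}+\sq z{}$. We claim that the canonical map $h+\sq z{}\to R\cut h$ is invertible. For this claim alone, mark $\sq z{}$ by $\alpha$ and $h$ by $\beta$. By \eqref{eq:marks} it suffices to show that $R\cut h$ is not mixed. If it were, then substituting $e$ for $y$ would show that $(\sq aa+\sq{}y+\sq z{}_\alpha)\cut h$ is mixed. By \eqref{eq:can}, this maps to
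\begin{align*}
(\sq aa+\sq z{}_\alpha)\cut(\sq aa+\sq{}y)\cut h&\cong(\sq aa+\sq z{}_\alpha)\cut\sq a{}_\beta\\
&\cong\sq a{}_\beta+\sq z{}_\alpha,
\end{align*}
which is not mixed. This proves the claim.

Now give $h$ both marks, and nothing else any. By the claim,
\[
(\sq{}a+\sq{}{y,z})\cut(h+\sq z{})\cong(\sq{}a+\sq{}{y,z})\cut R\cut h\cong(\sq{}a+\sq{}y)\cut h
\]
is mixed. It maps to $\sq{}{y,z}\cut(\sq{}a+1_{\{y,z\}})\cut(h+\sq z{})$, and this is the object in the statement, since $(e,\Gamma)\cong\Gamma$.
\end{proof}

\begin{Prop}\label{prop:conn}
Let $Y,Y'\subseteq V$ be disjoint, and let $F\in\E(V,Y)$, $G\in\E(Y,V)$, $F'\in\E(V,Y')$ and $G'\in\E(Y',V)$. Then the canonical map
\[
(F\cut G)+(F'\cut G')\to(F+F')\cut(G+G')
\]
is invertible.
\end{Prop}
\begin{proof}
Mark $F,G$ by $\alpha$ and $F',G'$ by $\beta$. By \eqref{eq:marks}, and since $0\cut0=0$, we must show that the codomain is not mixed. Composing with $U_V$ and $U'_V$, we may assume that $F,F'\in\E(\emptyset,V)$ and $G,G'\in\E(V,\emptyset)$. Each of the following steps holds equally with $\alpha$ and $\beta$ exchanged.

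(1) \emph{If $c,d\in\E(\emptyset,\emptyset)$, then $c_\alpha\cut d_\beta$ is not mixed.} Mapping to the terminal object, we may take $c=d=\sq{}{}$. Since $\sq{}{}_\alpha\cong\sq{}y\cut\sq y{}_\alpha$, failure would make $\sq y{}_\alpha\cut\sq{}{}_\beta$ mixed. That object would then receive a mark-preserving map from some $\sq\Gamma{}_{\alpha\beta}$ with $\Gamma\in T\{y\}$. We would get a map
\[
\sq\Gamma{}_{\alpha\beta}+\sq z{}\to(\sq y{}_\alpha+\sq zz)\cut(\sq{}{}_\beta+\sq z{}).
\]
Precompose with $\sq{}{y,z}$. The domain becomes mixed, by Proposition~\ref{prop:exists}. The codomain becomes $\sq{}z_\alpha\cut(\sq{}{}_\beta+\sq z{})\cong\sq{}{}_\beta+\sq{}{}_\alpha$, which is not mixed.

(2) \emph{If $d\in\E(\emptyset,\emptyset)$, then $F\cut(G+d_\beta)$ is not mixed.} Indeed, it maps to $(F\cut G)\cut d_\beta$, and (1) applies.

(3) \emph{If $d\in\E(\emptyset,\emptyset)$, then $(1_Y+d_\beta)\cut G\cong G+d_\beta$.} By \eqref{eq:marks} it suffices that the left side be unmixed. Precomposing it with $U_V$ gives $(U_Y+d_\beta)\cut G$, which maps to $d_\beta\cut(U_Y\cut G)$. Again (1) applies.

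(4) \emph{$(1_Y+F')\cut(1_Y+G')\cong1_Y+(F'\cut G')$ canonically.} For this step alone, mark $1_Y$ by $\alpha$; we must show that the left side is not mixed. Composing it with $U_V$ and $U'_V$ gives $(U_Y+F')\cut(U'_Y+G')$, with $U_Y$ and $U'_Y$ marked $\alpha$. This maps to
\[
F'\cut(U_Y+1_{Y'})\cut(U'_Y+G')\cong F'\cut(c_\alpha+G'),
\]
where $c=U_Y\cut U'_Y$. So (2) applies.

Finally, $(F+F')\cut(G+G')$ maps to $F\cut(1_Y+F')\cut(1_Y+G')\cut G$. By (4) and (3) this is $F\cut(G+d_\beta)$ with $d=F'\cut G'$, and by (2) it is not mixed.
\end{proof}

\subsection{Exchange}

For the next two propositions we keep the assumption of \S\ref{ssec:conn}, and assume also that \emph{every map into $\one$, in $\K$ or $\K'$, is invertible}. The two commas then allow us to move a variable across the turnstile.

\begin{Prop}\label{prop:snake}
For distinct $x,y,z$ and any variables $u,v$,
\[
(\sq ux+\sq{}{y,z})\cut(\sq{x,y}{}+\sq zv)\cong\sq uv .
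\]
The same holds with the entries of either comma reversed.
\end{Prop}
\begin{proof}
Call the left side $Z$; it lies in $\E(\{u\},\{v\})$. Using Proposition~\ref{prop:conn} for the first step,
\begin{align*}
\sq{}u\cut Z&\cong\sq{}{y,z}\cut(\sq{}x+1_{\{y,z\}})\cut(\sq{x,y}{}+\sq zv)\\
&\cong\sq{}{y,z}\cut(\sq y{}+\sq zv)\cong\sq{}v .
\end{align*}
Dually $Z\cut\sq v{}\cong\sq u{}$. These two composites are the colimits of $Z(\Gamma,\Lambda)$ over $\Gamma$ and over $\Lambda$, so the coprojections give a map $Z\to\sq uv$. By our assumption, the category of elements of $\sq uv$ is equivalent to $1$. Hence $Z$ is a sum of copies of $\sq uv$, and there is exactly one copy because $\sq{}u\cut Z\cong\sq{}v$. The order of entries in the commas played no part.
\end{proof}

We can now derive what is called, in the semantics of linear logic, the Seely equivalence.

\begin{Prop}\label{prop:seely}
The presheaf categories on $\K$ and $\K'$ are equivalent. For each finite set $X$, the functor $TX\to\K^X$ whose $x$th component substitutes $e$ for all variables but $x$ is an equivalence; and likewise for $T'$.
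\end{Prop}
\begin{proof}
Let $a,b,c$ be distinct variables outside $X$. Define functors between $\E(X\cup\{a\},\emptyset)$ and $\E(X,\{b\})$ by
\[
\tau F=(1_X+\sq{}{a,b})\cut(F+\sq bb),\qquad\sigma G=(G+\sq aa)\cut\sq{a,b}{}.
\]
Put $P=1_X+\sq{}{a,b}+\sq ac$. Propositions~\ref{prop:conn} and~\ref{prop:snake} give natural isomorphisms
\begin{align*}
\sigma\tau F&\cong P\cut(F+\sq bb+\sq ca)\cut\sq{a,b}{}\\
&\cong P\cut(F+\sq{c,b}{})\\
&\cong P\cut(1_X+\sq aa+\sq{c,b}{})\cut F\cong(1_X+\sq aa)\cut F\cong F,\\[1ex]
\tau\sigma G&\cong(1_X+\sq{}{a,b})\cut(G+\sq aa+\sq bc)\cut(\sq{a,b}{}+\sq cb)\\
&\cong(G+\sq{}{a,c})\cut(\sq{a,b}{}+\sq cb)\\
&\cong G\cut(\sq bb+\sq{}{a,c})\cut(\sq{a,b}{}+\sq cb)\cong G.
\end{align*}
So $\tau$ is an equivalence from presheaves on $T(X\cup\{a\})$ to presheaves on $TX\times\K'$. The case $X=\emptyset$, which we call $\tau_0$, gives the first assertion. By Proposition~\ref{prop:conn} again,
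\[
\tau F\cut\sq b{}\cong(1_X+\sq{}a)\cut F,\qquad U_X\cut\tau F\cong\tau_0\bigl((U_X+\sq aa)\cut F\bigr).
\]
The functor $G\mapsto(G\cut\sq b{},\,U_X\cut G)$ sends $\sq\Gamma\Lambda$ to $(\sq\Gamma{},\sq{}\Lambda)$. It is thus fully faithful on representables, and so on their retracts. An equivalence of presheaf categories sends representables to retracts of representables. Taking $F$ representable in the last display, we conclude that the functor $T(X\cup\{a\})\to TX\times T\{a\}$, which substitutes $e$ for $a$ and for $X$ respectively, is fully faithful. The comma shows that it is essentially surjective. Now use induction on $X$, and duality for $T'$.
\end{proof}

\begin{Thm}\label{thm:plain}
Two plain clubs admit a law if and only if both are equivalent to the club for symmetric strict monoidal categories.
\end{Thm}
\begin{proof}
Sufficiency is Garner's theorem \cite{Ga}, transported along the equivalences. Conversely, suppose that there is a law. If an arity function missed some variable, substituting $e$ for all the others would give a map $\one\to e$, contrary to Proposition~\ref{prop:weak}. So all arity functions are surjective. A map into $\one$ then has a unary domain, and is invertible by plainness. Thus Proposition~\ref{prop:seely} applies.

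Let $t,t'$ be $n$-ary operations and $\phi$ a permutation. The maps $t\to t'$ with arity function $\phi$ are the maps $t(x_1,\dots,x_n)\to t'(x_{\phi1},\dots,x_{\phi n})$, for distinct variables $x_i$. By Proposition~\ref{prop:seely} and plainness, we obtain in both clubs:
\begin{equation}\label{eq:unique}
\text{there is exactly one map $t\to t'$ over each bijection $|t'|\to|t|$.}
\end{equation}
Every arity occurs. So a club all of whose arity functions are bijective is equivalent, through its map to $C$, to the symmetric club. If this holds for one of $\K,\K'$, then that one is a groupoid. So is the other, since the presheaf categories are equivalent, and we are done.

Otherwise both clubs have a non-injective arity function. Substituting $e$ for all but a repeated variable, both have a map from $\one$ to an operation of arity at least $2$. Conditions (i) and (ii) of Proposition~\ref{prop:contr} hold, and we reach a contradiction by verifying (iii).

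Take $\kappa\colon\one\to s$ in $\K'$ with $n=|s|\geqslant2$. Let $r=s(s,\dots,s)$, and let $\pi$ be its automorphism over the transposition of $n\times n$. Consider two maps out of $s(x_1,\dots,x_n)$: the map $A$ applies $\kappa$ to the whole context, and $B$ applies $\kappa$ to each variable. Then $\pi A$ and $B$ are parallel. Substitute $e$ for all variables but $x_i$. By naturality of $\kappa$ and of the isomorphism $s(e,\dots,x_i,\dots,e)\cong x_i$, each of $\pi A$ and $B$ becomes this isomorphism, followed by $\kappa$, followed by a map whose arity function is the identity. They agree by \eqref{eq:unique}, and so $\pi A=B$ by Proposition~\ref{prop:seely}. Naturality of $\kappa$ also gives $A\kappa=B\kappa$ in $\K'$. Calling this map $\lambda$, we have $\pi\lambda=\lambda$.
\end{proof}

\begin{Rk}\label{rk:planar}
The theorem excludes every law for planar lists, however it is defined. The failure of the obvious candidate, whose cuts are the connected order-preserving matchings, can be seen directly. Take
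\[
F=\sq{}{a,b},\qquad G=\sq aa+\sq{}x+\sq bb,\qquad H=\sq{a,x}{}+\sq b{}.
\]
Then $F\cut(G\cut H)=\sq{}{}$. But $F\cut G=\sq{}{a,b}+\sq{}x$ has no such matching with $H$, since $a$ is followed by $b$ on one side and by $x$ on the other. This example involves only sets, and so it bears on descriptions by spans such as that of \cite{Ko}, although we have not analysed the axioms used there.
\end{Rk}

\section{Constructing the law for a signature}\label{sec:suf}

\subsection{Signatures}

Theorem~\ref{thm:plain} shows that any further unital example needs non-trivial unary structure. Proposition~\ref{prop:seely} suggests that its contexts should be lists of variables carrying modalities.

\begin{Defn}
A \textbf{signature} is a monoid $M$ of \emph{modes}, with a relation $m\succeq(m_i)_i$ between modes and finite families of modes, invariant under bijective reindexing, such that:
\begin{enumerate}
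\item[(S1)] $m\succeq(m)$;
\item[(S2)] if $m\succeq(m_i)_i$ and $m_i\succeq(m_{ij})_j$ for each $i$, then $m\succeq(m_{ij})_{ij}$;
\item[(S3)] if $m\succeq(m_i)_i$, then $amb\succeq(am_ib)_i$ for all $a,b$;
\item[(S4)] if $mn=1$, then $m=n=1$; and if $1\succeq(m_i)_i$, then every $m_i=1$.
\end{enumerate}
It is \textbf{guarded} if $1\succeq(1,\dots,1)$ holds only for the family of length one.
\end{Defn}

A signature determines a unital club $T_M$. The objects of $T_MX$ are lists $(m_ix_i)_i$ of objects with modes. A map $(m_ix_i)_i\to(n_jy_j)_j$ is a map of $CX$ whose function $\phi$ satisfies $m_i\succeq(n_j)_{\phi j=i}$ for all $i$. The unit has mode $1$, and the multiplication sends $(m_i(n_{ij}x_{ij})_j)_i$ to $(m_in_{ij}x_{ij})_{ij}$. It is functorial by (S2) and (S3). Here are some examples.
\begin{itemize}
\item The guarded signature on $M=\{1\}$ gives symmetric lists.
\item Let $M=\{1,!\}$ with $!!={!}$, where $1\succeq(1)$ and $!$ is related to every family. This gives the contexts of \cite{HT}, with dereliction, weakening and contraction on $!x$. On the right of a sequent, this mode is read as $?$.
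\item For subexponentials, let $M$ be a join-semilattice with least element $1$, and choose upper sets $M_w$ and $M_c$. Put $m\succeq(m_1,\dots,m_k)$ when $m\geqslant m_i$ for all $i$, with $m\in M_w$ if $k=0$ and $m\in M_c$ if $k\geqslant2$. This is guarded when $1\notin M_w\cup M_c$.
\item Let $M=\{!^k:k\geqslant0\}$. For elementary contexts, relate each $!^k$ with $k\geqslant1$ to any number of copies of itself. For soft contexts, relate it instead to every family of lower powers. In both cases include (S1).
\item For graded contexts, take the positive integers under multiplication, with $m\succeq(m_i)_i$ when $m=\sum m_i$.
\end{itemize}
Until the final theorem, $M$ is a guarded signature and $T=T'=T_M$.

\subsection{Trees}

Garner's cuts are trees. Ours are trees in which the modalities all point outwards.

\begin{Defn}
Consider a finite non-empty tree in which each \emph{port}, that is, each half-edge, has a mode. A port is \emph{bare} if its mode is $1$. A vertex $r$ is a \textbf{root} if, at every other vertex, the port pointing towards $r$ is bare. The tree is \textbf{admissible} if it has a root. The \textbf{weight} $w(v)$ of a vertex is then the product, in order, of the modes of the ports by which the path from a root to $v$ leaves its successive vertices.
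\end{Defn}

All ports on the path between two roots are bare, so the weight does not depend on the root. By (S4), a vertex is a root if and only if it has weight $1$.

\begin{Defn}
A \textbf{port map} $\alpha$ on an admissible tree $N$ gives, for each vertex $v$, a finite set $P_v$ of new ports with modes, and a function $\alpha_v$ from $P_v$ to the ports of $v$. We require the mode of each port to be $\succeq$ the family of modes in its fibre. A \textbf{refinement} along $\alpha$ is a tree $N'$ with a graph morphism $p\colon N'\to N$, and an identification of the ports of each vertex $v'$ with $P_{pv'}$, such that $p$ acts on ports by $\alpha$ and the image of $p$ contains a root.
\end{Defn}

\begin{Prop}\label{prop:refine}
A refinement exists and is unique up to unique isomorphism. Over each root of $N$ there is exactly one vertex, and it is a root of $N'$. For each vertex $v$ of $N$ we have $w(v)\succeq(w(v'))_{pv'=v}$.
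\end{Prop}
\begin{proof}
Since $M$ is guarded, a bare port has exactly one new port over it, and that port is bare. Let $r'$ lie over a root $r$. Call a port \emph{inward} if it points towards $r$ or $r'$, and \emph{outward} otherwise. Suppose that a port of $N'$ lies over an outward port of $N$, leading to $v$. Then it leads to a vertex over $v$, which it enters by the unique new port over the inward port of $v$. All other ports of that vertex lie over outward ports. Starting at $r'$, this determines $N'$ and $p$ recursively. The same recursion constructs them; it terminates because the distance from $r$ increases. The inward ports of $N'$ are bare, so $r'$ is a root.

The path from $r$ to another root has only bare ports, and so has exactly one lift starting at $r'$. Hence every root has exactly one vertex over it, and every refinement is the one built from $r$.

The last claim holds at $r$ by (S1). Suppose that it holds at $u$, and that an outward port of $u$, of mode $m$, leads to $v$. Let $(m_k)_k$ be the modes over that port. Then
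\[
w(v)=w(u)m\succeq(w(u')m)_{u'},\qquad w(u')m\succeq(w(u')m_k)_k
\]
by (S3). The $w(u')m_k$ are the weights of the vertices over $v$, so (S2) finishes the induction.
\end{proof}

By uniqueness, refining along two port maps in succession is refining along their composite, provided that the second depends only on the underlying vertex of $N$.

\subsection{(PDD1)}

\begin{Defn}
Let $H\colon X\tor Y$, $\Sigma=(m_i\Sigma_i)_i\in TSX$ and $\Theta=(n_j\Theta_j)_j\in STY$. A \textbf{prenet} from $\Sigma$ to $\Theta$ is an admissible tree with the following structure.
\begin{itemize}
\item Each vertex is \emph{left} or \emph{right}, and each edge joins a left vertex to a right one.
\item Each left vertex has a \emph{type} $i$, and its ports are identified with the entries of $\Sigma_i$, respecting modes. Likewise each right vertex has a type $j$, and its ports are the entries of $\Theta_j$.
\item An edge between ports with objects $x$ and $y$ has a label in $H(x,y)$.
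\end{itemize}
It is a \textbf{net} if it satisfies the left and right \emph{resource conditions}
\[
m_i\succeq(w(u))_{u\text{ of type }i},\qquad n_j\succeq(w(v))_{v\text{ of type }j}
\]
for all $i$ and $j$. We write $\Net_H(\Sigma,\Theta)$ for the set of isomorphism classes of nets, and $\delta_X$ for $\Net_H$ when $H$ is the hom profunctor of $X$.
\end{Defn}

For $M=\{1\}$ each type occurs exactly once, and nets are Garner's suitable matchings.

A map $\Sigma'\to\Sigma$ sends each type $i$ to a type $i'$ of $\Sigma'$, and the entries of $\Sigma'_{i'}$ to those of $\Sigma_i$. It therefore gives a port map at the left vertices of any net. We let it act by refining, changing types and composing labels. The resource conditions are preserved, by Proposition~\ref{prop:refine} and (S2). Maps $\Theta\to\Theta'$ act dually. The same description gives maps
\begin{equation}\label{eq:act}
TSH\otimes\Net_K\longrightarrow\Net_{H\otimes K}\longleftarrow\Net_H\otimes STK,
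\end{equation}
natural in $H$ and $K$. By uniqueness of refinements, these actions are associative and unital, and commute with each other.

Given a prenet $N$ satisfying the right resource condition, let $\Sigma_N\in TSY$ have one entry, of mode $w(u)$, for each left vertex $u$. This entry lists the ports of $u$ with their modes, each carrying the object at the right-hand end of its edge. The same tree, with each left vertex as its own type and with identity labels, is a net $N^\circ\in\delta_Y(\Sigma_N,\Theta)$. If $N$ is a net, its types and labels form an element $\iota\in TSH(\Sigma,\Sigma_N)$ with $N=\iota\cdot N^\circ$.

\begin{Prop}\label{prop:normal}
Let $H\colon X\tor Y$, $\Sigma=(m_i\Sigma_i)_i\in TSX$ and $\Omega=(n_k\Omega_k)_k\in TSTY$. The left action induces a bijection from
\[
\int^{(\Xi_k\in TSY)_k}TSH\bigl(\Sigma,\mu(n_k\Xi_k)_k\bigr)\times\prod_k\delta_Y(\Xi_k,\Omega_k)
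\]
to the set of families of prenets $N_k$ from $\Sigma$ to $\Omega_k$ which each satisfy the right resource condition, and which jointly satisfy $m_i\succeq(n_kw(u))_{k,\ u\in N_k\text{ of type }i}$ for all $i$.
\end{Prop}
\begin{proof}
The map is well defined by Proposition~\ref{prop:refine}, (S2) and (S3). It has a section, sending $(N_k)$ to $(\iota,(N_k^\circ))$, where $\iota$ records all the types and labels. We show that this section is surjective.

Take $(\gamma,(N_k))$. Each component of $\gamma$ is an element of $SH$, which factors as an element lying over an identity of $S1$, followed by a map of $SY$. Moving the second factors across the coend, we may assume that all components of $\gamma$ lie over identities. Now write $N_k=\iota_k\cdot N_k^\circ$, and move the $\iota_k$ across in the other direction. The resulting element has identity labels in its nets, has one left vertex of each type, with weight equal to the mode of that type, and has components lying over identities. So it is in the image of the section.
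\end{proof}

When $\Omega$ has a single entry, of mode $1$, this proposition and its dual give isomorphisms
\[
TSH\otimes\delta_Y\cong\Net_H\cong\delta_X\otimes STH .
\]
They make $\delta$ pseudonatural. Naturality in $H$ and the identity axiom are immediate. In the axiom for a composite, both sides commute with the invertible maps to $\Net_{H\otimes K}$ given by \eqref{eq:act}, and hence agree.

At a representable profunctor $f_*$, the pseudonaturality constraint of $\delta$ is given by \emph{relabelling}, that is, by applying $f$ to all objects and labels. The same is true of $\epsilon,\Delta,\hat\eta,\hat\mu$, and so of all whiskerings and composites of these five transformations. A family of 2-cells between two such composites is a modification if and only if it commutes with relabelling. Indeed, compatibility with the constraints passes to right adjoints and to composites, and every profunctor has the form $f_*\otimes g^*$ through its collage. All the cells below visibly commute with relabelling.

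\subsection{(PDD2)}

\begin{Prop}
There are natural bijections $\delta(T\eta\,\Gamma,\Theta)\cong STX(\eta\Gamma,\Theta)$. They give $\overline\eta$ and, dually, $\overline\epsilon$.
\end{Prop}
\begin{proof}
In a net from $T\eta\,\Gamma$, every left vertex has a single port, which is bare. So there is exactly one right vertex $v$, of type $j$ say, and it is a root. The right resource condition says that $n_j\succeq(1)$ and that every other mode of $\Theta$ is $\succeq$ the empty family. The left vertices correspond to the ports of $v$, and their weights are the modes of those ports. Their types and labels, subject to the left resource condition, are thus a map $\Gamma\to\Theta_j$ in $TX$. Together these data are exactly a map $\eta\Gamma\to\Theta$, and the actions on nets correspond to composition.
\end{proof}

\subsection{(PDD3)}

Put $D=\Delta S\otimes T\delta\colon TSX\tor TSTX$. By \eqref{eq:lift} and Proposition~\ref{prop:normal}, an element of $D(\Sigma,\Omega)$ is a family $\tau=(\tau_k)_k$ of prenets as described in that proposition. Maps of $TSTX$ act on it by reindexing and refining.

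\begin{Prop}
For $\Sigma\in TSX$ and $\Phi\in STTX$ there are natural bijections
\[
\delta_X(\Sigma,S\mu\,\Phi)\cong\int^{\Omega\in TSTX}D(\Sigma,\Omega)\times\delta_{TX}(\Omega,\Phi).
\]
They give $\overline\Delta$ and, dually, $\overline\mu$.
\end{Prop}
\begin{proof}
An element of the coend is represented by a pair $(\tau,\sigma)$, where the labels of the net $\sigma$ are maps of $TX$. Call the pair \emph{reduced} if:
\begin{itemize}
\item the labels of $\sigma$ are identities;
\item $\sigma$ has exactly one left vertex of each type, with weight equal to the mode of that type;
\item each $\tau_k$ has exactly one right vertex of each type, with weight equal to the mode of that type.
\end{itemize}
We identify reduced pairs which differ by reordering the entries of $\Omega$ or of the $\Omega_k$; they are equal in the coend. In a reduced pair, each left vertex $c$ of $\sigma$ carries a tree $\tau_c$, and the ports of $c$ are the right vertices of $\tau_c$, with their weights as modes.

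\emph{Step 1: reduced pairs correspond to nets from $\Sigma$ to $S\mu\,\Phi$.} Let $N$ be such a net, and let $v$ be a right vertex whose type is the entry $(a_l\Gamma_l)_l$ of $\Phi$. Its ports are the entries of the $\Gamma_l$, where an entry of mode $b$ gives a port of mode $a_lb$. Split $v$ into vertices $(v,l)$, whose ports are the entries of $\Gamma_l$ with their own modes. Doing this for all $v$ leaves a forest, with components $\tau_c$. Let $\sigma$ have the components as left vertices and the $v$ as right vertices. For each $(v,l)\in\tau_c$ it has an edge from $c$ to $v$, with mode $a_l$ at $v$. Then $\sigma$ is a tree: attaching each $(v,l)$ to a new vertex $v$ turns the forest into a tree, and $\sigma$ is obtained by contracting the subtrees $\tau_c$. Conversely, the trees of a reduced pair \emph{glue} to a tree $N$, by merging the vertices $(v,l)$ for each $v$. It remains to compare roots and weights.

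Given a vertex $r$ of $N$, let $\bar r$ be the vertex of $\sigma$ which is or contains $r$. Let $r_c\in\tau_c$ be $r$ if $c=\bar r$, and otherwise the right vertex of $\tau_c$ corresponding to the port of $c$ which points towards $\bar r$.

Suppose that $r$ is a root of $N$. At a left vertex of $\tau_c$, the port towards $r_c$ is the port towards $r$, and is bare. At a right vertex $v\neq r$ of $N$, the port towards $r$ has mode $a_lb=1$, so that $a_l=b=1$ by (S4). Here $b$ is the mode of the port of $(v,l)$ towards $r_c$, and $a_l$ is that of the port of $v$ towards $\bar r$. Every other vertex $(v',l')$ is itself the $r_c$ of its component. Thus each $r_c$ is a root of $\tau_c$. Give the ports of $c$ the corresponding weights as modes. The port of $c$ towards $\bar r$ has mode $w(r_c)=1$, so $\bar r$ is a root of $\sigma$.

Conversely, given a reduced pair, choose a root $\bar r$ of $\sigma$. Let $r$ be $\bar r$ if that is a right vertex, and a root of $\tau_{\bar r}$ otherwise. Each $r_c$ has weight $1$, and so is a root of $\tau_c$. The same description of the ports now shows that $r$ is a root of $N$.

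In either direction, multiplying modes along paths from $r$ gives
\[
w_N(v)=w_\sigma(v),\qquad w_N(u)=w_\sigma(c)\,w_{\tau_c}(u)
\]
for right vertices $v$ and left vertices $u\in\tau_c$. So the resource conditions for $N$ are the right condition for $\sigma$ and the joint condition for $\tau$.

\emph{Step 2: every pair can be reduced.} For a left vertex $u$ of $\sigma$, of type $k$, let $\tau_u$ be the result of acting on $\tau_k$ by the labels of the edges at $u$. The types of the right vertices of $\tau_u$ are ports of $u$. Take these vertices, with their weights, as new ports at $u$. By the right resource condition, this defines a port map $\beta$ on $\sigma$, trivial at the right vertices. Refine $\sigma$ along $\beta$, give it identity labels, and attach a copy of $\tau_u$ to each vertex over $u$. We obtain a reduced pair $\mathrm{red}(\tau,\sigma)$.

It equals $(\tau,\sigma)$ in the coend, because it is obtained by moving three maps of $TSTX$ across. The first is the map $\iota$ with $\sigma=\iota\cdot\sigma^\circ$. The second records the types of the right vertices of the $\tau_u$, and acts on $\sigma^\circ$ by $\beta$. The third is the map $\iota$ for the refined net. A pair which is already reduced is unchanged.

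\emph{Step 3: reduction is well defined on the coend.} Let $\gamma\colon\Omega\to\Omega'$, and compare $(\tau\cdot\gamma,\sigma)$ with $(\tau,\gamma\cdot\sigma)$. Let $p\colon\gamma\cdot\sigma\to\sigma$ be the refinement, and let $u'$ be a left vertex over $u$. The labels at $u'$ are the components of $\gamma$ followed by the labels at $u$. By associativity of the action, $(\tau\cdot\gamma)_u$ and $\tau_{u'}$ are therefore the same labelled tree, and the types of its right vertices in the first are the images under $p$ of their types in the second. So the refinement of $\gamma\cdot\sigma$ formed in Step 2, followed by $p$, is a refinement of $\sigma$ along the port map $\beta$ of the pair $(\tau\cdot\gamma,\sigma)$. By Proposition~\ref{prop:refine}, the two reduced pairs agree.

Steps 1--3 give the bijection. For naturality, take a reduced pair gluing to $N$, act on it by maps $\Sigma'\to\Sigma$ and $\Phi\to\Phi'$, and reduce again. The new outer tree maps to $\sigma$, and each new inner tree maps to the corresponding $\tau_c$, by composites of refinements. These maps are compatible: by the definition of $\beta$, the map on the ports of a left vertex of the outer tree is the map on the right vertices of its inner tree. So they glue to a graph morphism $N'\to N$. This acts on types, ports and labels as prescribed by $\Sigma'\to\Sigma$ and $S\mu\,\Phi\to S\mu\,\Phi'$. Its image contains the root $r$ found in Step 1, since refinements reach every root. By Proposition~\ref{prop:refine}, $N'$ is the result of acting on $N$.
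\end{proof}

\subsection{(PDA1)--(PDA10)}

Garner deduces the axioms from the fact that a suitable matching is determined by a permutation. A net may use a type many times, so we first pass to a net whose edges all carry different variables.

Write $\mu^k$ for the $k$-ary multiplication of $S$ or $T$, so that $\mu^0=\eta$ and $\mu^1=\mathrm{id}$. Define $\delta^{k,l}\colon TS^k\Rightarrow ST^l$ by
\[
\delta^{k,l}(\Xi,\Phi)=\delta(T\mu^k\,\Xi,\ S\mu^l\,\Phi).
\]
By the Yoneda lemma, this is the composite of $\delta$ with the $k$-ary multiplication of the pseudomonad and the $l$-ary comultiplication of the pseudocomonad.

\begin{Prop}\label{prop:rigid}
The only modification from $\delta^{k,l}$ to itself is the identity.
\end{Prop}
\begin{proof}
Let $N\in\delta^{k,l}_X(\Xi,\Phi)$, and let $E$ be its set of edges, viewed as a discrete category. Form $\Xi^\bullet\in TS^kE$ with one entry, of mode $w(u)$, for each left vertex $u$. This entry is a copy of the entry of $\Xi$ which is the type of $u$, with each occurrence of an object replaced by the corresponding edge. Form $\Phi^\bullet\in ST^lE$ in the same way. The tree of $N$ gives a net $N^\bullet\in\delta_E^{k,l}(\Xi^\bullet,\Phi^\bullet)$.

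This is the only element of that set. Indeed, given any element, send each of its vertices to its type, which is a vertex of $N$. Since $E$ is discrete, edges go to edges. The resulting graph morphism is bijective on the ports at each vertex, so it is a connected covering of a tree, and hence an isomorphism.

Any modification therefore fixes $N^\bullet$. Let $f\colon E\to X$ send each edge to the domain of its label. The types, labels and resource conditions of $N$ give maps $\Xi\to f\Xi^\bullet$ and $f\Phi^\bullet\to\Phi$, which carry the relabelled net $fN^\bullet$ to $N$. A modification commutes with relabelling and with the actions, so it fixes $N$.
\end{proof}

\begin{Cor}\label{cor:axioms}
The data above satisfy (PDA1)--(PDA10).
\end{Cor}
\begin{proof}
Each axiom equates two parallel invertible modifications. Their domain is isomorphic to some $\delta^{k,l}$, as listed in the Appendix, so they agree by Proposition~\ref{prop:rigid}.
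\end{proof}

\begin{Defn}
An \textbf{$M$-polycategory} with object set $X$ is a monad on the discrete object $X$ in $Kl(\delta)$.
\end{Defn}

Such a monad $P$ has sets $P(\Gamma;\Lambda)$ of polymaps, on which the structural rules of $M$ act, together with identities and a composite for each net of polymaps. Take the net with one edge between $f$ and $g$, and identities at the other outputs of $f$ and the other inputs of $g$. It gives the rule
\[
\frac{f\colon\Gamma\vdash\Lambda,x\qquad g\colon mx,\Gamma'\vdash\Lambda'}{m\Gamma,\Gamma'\vdash m\Lambda,\Lambda'}
\]
and its dual. For $m=1$ this is Szabo's cut. For $m={!}$ it is promotion followed by cut, on sequents with a linear and a non-linear zone on each side, as in \cite{Gi93}. Shulman's LNL polycategories \cite{Sh} have two sorts of object, and we do not prove a comparison with them here.

We can now put the two halves of the paper together.

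\begin{Thm}\label{thm:sig}
For a signature $M$, the pair $(T_M,T_M)$ admits a law if and only if $M$ is guarded.
\end{Thm}
\begin{proof}
If $M$ is guarded, Corollary~\ref{cor:axioms} gives a law. Conversely, suppose that there is a law. By Proposition~\ref{prop:weak}, the mode $1$ is not related to the empty family. By (S4), an operation receiving a map from $\one$ has all its modes equal to $1$, so $T_M$ has no weakening below $\one$. Suppose that $1\succeq(1,\dots,1)$ for a family of length at least $2$. The corresponding map out of $\one$ is fixed by every permutation of its codomain, and this contradicts Proposition~\ref{prop:contr}. Hence $M$ is guarded.
\end{proof}

\section*{Appendix: Pseudo-distributive laws}

We use the definition in the Appendix of \cite{Ga}. In our notation, its data are:
\begin{enumerate}
\item[(PDD1)] a pseudonatural transformation $\delta\colon TS\Rightarrow ST$;
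\item[(PDD2)] invertible modifications $\overline\eta\colon T\hat\eta\otimes\delta\cong\hat\eta T$ and $\overline\epsilon\colon\epsilon S\cong\delta\otimes S\epsilon$;
\item[(PDD3)] invertible modifications
\[
\overline\mu\colon\delta S\otimes S\delta\otimes\hat\mu T\cong T\hat\mu\otimes\delta,\qquad
\overline\Delta\colon\delta\otimes S\Delta\cong\Delta S\otimes T\delta\otimes\delta T.
\]
\end{enumerate}
Each of its ten axioms equates two pastings of these cells, of the coherence cells of $S$ and $T$, and of pseudonaturality constraints. All these cells are invertible. The pastings in (PDA$n$) are between transformations $TS^k\Rightarrow ST^l$, and one path through them is isomorphic to $\delta^{k,l}$, for the following values:
\[
\begin{array}{c|ccccccc}
n&1&2\text{--}5&6&7&8&9&10\\\hline
(k,l)&(0,0)&(1,1)&(3,1)&(1,3)&(2,0)&(0,2)&(2,2)
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{BL} E.~Bauer and O.~Laurent. Super exponentials in linear logic. arXiv:2112.14964.
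\bibitem{CS} G.~Cruttwell and M.~Shulman. A unified framework for generalized multicategories. \emph{Theory Appl. Categ.} 24 (2010), 580--655.
\bibitem{DJS} V.~Danos, J.-B.~Joinet and H.~Schellinx. The structure of exponentials: uncovering the dynamics of linear logic proofs. In \emph{Computational Logic and Proof Theory}, LNCS 713, 1993.
\bibitem{FGHW} M.~Fiore, N.~Gambino, M.~Hyland and G.~Winskel. Relative pseudomonads, Kleisli bicategories, and substitution monoidal structures. \emph{Selecta Math.} 24 (2018), 2791--2830.
\bibitem{Ga} R.~Garner. Polycategories via pseudo-distributive laws. \emph{Adv. Math.} 218 (2008), 781--827. arXiv:math/0606735.
\bibitem{Gi87} J.-Y.~Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50 (1987), 1--101.
\bibitem{Gi93} J.-Y.~Girard. On the unity of logic. \emph{Ann. Pure Appl. Logic} 59 (1993), 201--217.
\bibitem{GLT} J.-Y.~Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.
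\bibitem{HT} M.~Hyland and C.~Tasson. The linear-non-linear substitution 2-monad. arXiv:2005.09559.
\bibitem{Ke} G.~M.~Kelly. On clubs and doctrines. In \emph{Category Seminar}, Lecture Notes in Math. 420, 1974.
\bibitem{KM} G.~M.~Kelly and S.~Mac Lane. Coherence in closed categories. \emph{J. Pure Appl. Algebra} 1 (1971), 97--140.
\bibitem{KS} B.~Klin and J.~Salamanca. Iterated covariant powerset is not a monad. \emph{Electron. Notes Theor. Comput. Sci.} 341 (2018), 261--276.
\bibitem{Ko} J.~Koslowski. A monadic approach to polycategories. \emph{Theory Appl. Categ.} 14 (2005), 125--156.
\bibitem{nLab} nLab. Generalized polycategory. \texttt{ncatlab.org/nlab/show/generalized+polycategory}.
\bibitem{Sh} M.~Shulman. LNL polycategories and doctrines of linear logic. \emph{Log. Methods Comput. Sci.} 19(2) (2023). arXiv:2106.15042.
\bibitem{Sz} M.~E.~Szabo. Polycategories. \emph{Comm. Algebra} 3 (1975), 663--689.
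\bibitem{ZM} M.~Zwart and D.~Marsden. No-go theorems for distributive laws. In \emph{Proceedings of LICS}, 2019.
\end{thebibliography}

\end{document}
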